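\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{{\sf id}}

\numberwithin{equation}{section}

\begin{document}
\title[Simultaneous models via the Schwarz lemma]{Simultaneous models in the ball\\ via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arosio and Bracci that finitely many commuting holomorphic self-maps of $\B^q$ have a universal semi-conjugacy to commuting automorphisms of a ball $\B^d$, $0\leq d\leq q$. The automorphisms arise as limits of conjugates of the given maps, and the equality case of the Schwarz lemma takes the place of direct limits and holomorphic retractions.
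\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to construct, by elementary means, the canonical model of a finite family of commuting holomorphic self-maps of the unit ball $\B^q\subset\C^q$.

We start with the unit disc $\D$. A classical way to study a holomorphic map $f\colon\D\to\D$ is to look for a holomorphic map $\ell$ and an automorphism $\tau$ which make the following diagram commute:
$$\xymatrix{\D\ar[r]^{f}\ar[d]_{\ell}& \D\ar[d]^{\ell}\\
\D\ar[r]^{\tau}& \D.}$$
Valiron \cite{Va} and Pommerenke \cite{Po} found $\ell$ as a limit of normalized iterates $\gamma_n\circ f^n$, where the $\gamma_n$ are automorphisms. Accounts of this method are given by Bracci--Poggi-Corradini \cite{BP} and, following unpublished work of Heins, by Abate--Short \cite{AS}. Cowen \cite{Co1} gave an abstract construction instead, and in \cite{Co2} he treated commuting maps by means of a model for their composition.

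In several variables, models with a universal property were constructed by Arosio--Bracci \cite{AB} for a univalent map and by Arosio \cite{A} for an arbitrary holomorphic map. For commuting maps one has the following result \cite[Theorem 1.1]{AB2}, in which $\B^0$ is a point.

\begin{theorem}[Arosio--Bracci]\label{main}
Given pairwise commuting holomorphic maps $f_1,\dots,f_k\colon\B^q\to\B^q$, one can find an integer $0\leq d\leq q$, a holomorphic map $\ell\colon\B^q\to\B^d$ and pairwise commuting automorphisms $\tau_1,\dots,\tau_k$ of $\B^d$ with the following properties.
\begin{enumerate}
\item $\ell\circ f_j=\tau_j\circ\ell$ for all $j$.
\item Let $\varphi_1,\dots,\varphi_k$ be pairwise commuting automorphisms of a Kobayashi hyperbolic complex manifold $\Lambda$, and let $g\colon\B^q\to\Lambda$ be holomorphic with $g\circ f_j=\varphi_j\circ g$ for all $j$. Then exactly one holomorphic map $\eta\colon\B^d\to\Lambda$ satisfies $\eta\circ\ell=g$ and $\eta\circ\tau_j=\varphi_j\circ\eta$ for all $j$.
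\end{enumerate}
\end{theorem}

The proof in \cite{AB2} rests on the theory of non-autonomous iteration developed in \cite{A}, in the spirit of Forn\ae ss--Sibony \cite{FS}. A diagonal argument produces an infinite family of limit maps, and a limit of these is a holomorphic retraction. Its image is identified with a quotient of a direct limit, and is shown to have a universal property. This is extended to systems indexed by $\N^k$, and then used to produce the maps $\tau_j$ and their inverses. Finally, the classification of the retracts of $\B^q$ shows that the image is a ball. The later construction of Altavilla--Arosio--Guerini \cite{AAG}, for one self-map of a strongly convex domain, also goes through a retraction and a direct limit.

We proceed in the opposite order, and obtain the ball and its automorphisms first. Let $f\coloneqq f_1\circ\dots\circ f_k$, and let $\gamma_n$ be an automorphism sending $f^n(0)$ to $0$. Along a subsequence, set
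\begin{equation}\label{recipe}
\ell\coloneqq\lim\gamma_n\circ f^n,\qquad
Z\coloneqq\B^q\cap{\rm span}\,\ell(\B^q),\qquad
\tau_j\coloneqq\lim\gamma_n\circ f_j\circ\gamma_n^{-1}|_Z.
\end{equation}
The set $Z$ is a ball by definition. The main observation is that $\tau_j$ preserves the Kobayashi distance on $\ell(\B^q)$, and that by the Schwarz lemma this forces it to be an automorphism of all of $Z$. The Schwarz lemma also shows that, with $\tau\coloneqq\tau_1\circ\dots\circ\tau_k$, the maps $\rho_n\coloneqq\tau^{-n}\circ\ell\circ\gamma_n^{-1}$ approach the identity on $Z$, which yields (2). Thus there is no diagonal argument, direct limit, non-autonomous system or theory of retracts. Besides the Schwarz lemma, the tools are Montel's theorem and the inverse function theorem.

Several ingredients are borrowed. The passage to the composition $f$ is Cowen's, and the normalization is Pommerenke's. For a hyperbolic self-map of the disc, the convergence of $\rho_n$ is deduced from the Schwarz lemma in \cite[Section 2]{BP}, following earlier work of Poggi-Corradini. In higher dimensions the $\rho_n$ correspond to the maps converging to the retraction in \cite[Section 2]{A}, and our Lemma \ref{criterion} is the factorization argument of that section, freed from direct limits. Lemma \ref{schwarz} is classical in substance, being a variant of the argument which describes fixed point sets in the ball (see \cite[Section 8.2]{Ru}). What appears to be new is that \eqref{recipe} already defines the canonical model, in every dimension and with no assumption on the maps.

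Sections \ref{general} and \ref{ball} contain the complete proof of Theorem \ref{main}. It is shown in \cite{AB2} that the theorem extends to cocompact Kobayashi hyperbolic manifolds. There a retract is part of the statement, and in Section \ref{cocompact} we give a short proof of this version too.

\section{Canonical semi-models for commuting maps}\label{general}

We write $k_X$ for the Kobayashi pseudodistance of a complex manifold $X$. Holomorphic maps do not increase it, so automorphisms preserve it, and $X$ is {\sl Kobayashi hyperbolic} when it is a distance. Convergence of maps is always uniform on compact subsets. Recall that composition is continuous for this convergence.

Throughout, $F=(f_1,\dots,f_k)$ consists of commuting holomorphic self-maps of $X$. Dropping the index denotes the composition of the whole family:
$$f\coloneqq f_1\circ\dots\circ f_k,\qquad \tau\coloneqq\tau_1\circ\dots\circ\tau_k,\qquad \varphi\coloneqq\varphi_1\circ\dots\circ\varphi_k.$$
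We use the terminology of \cite{AB2}.

\begin{definition}
A {\sl quasi-model} $(Z,\ell,T)$ for $F$ consists of a complex manifold $Z$ (the {\sl base}), a holomorphic map $\ell\colon X\to Z$ and commuting automorphisms $T=(\tau_1,\dots,\tau_k)$ of $Z$ with $\ell\circ f_j=\tau_j\circ\ell$ for all $j$. It is a {\sl semi-model} if the sets $\tau^{-n}(\ell(X))$, $n\geq0$, cover $Z$.

A {\sl morphism} from $(Z,\ell,T)$ to a quasi-model $(\Lambda,g,\Phi)$, where $\Phi=(\varphi_1,\dots,\varphi_k)$, is a holomorphic map $\eta\colon Z\to\Lambda$ with $\eta\circ\ell=g$ and $\eta\circ\tau_j=\varphi_j\circ\eta$ for all $j$. A semi-model with Kobayashi hyperbolic base is {\sl canonical} if it has exactly one morphism to each quasi-model with Kobayashi hyperbolic base.
\end{definition}

\begin{lemma}\label{criterion}
Let $(Z,\ell,T)$ be a quasi-model for $F$ with Kobayashi hyperbolic base. Assume that
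\begin{itemize}
\item[(a)] if $\ell(x)=\ell(y)$, then $k_X(f^n(x),f^n(y))\to0$;
\item[(b)] for suitable holomorphic maps $\sigma_n\colon Z\to X$, a subsequence of $(\tau^{-n}\circ\ell\circ\sigma_n)$ converges to $\id_Z$.
\end{itemize}
Then $(Z,\ell,T)$ is a canonical semi-model.
\end{lemma}

\begin{proof}
Set $\alpha_n\coloneqq\tau^{-n}\circ\ell$. Fix $z\in Z$, a chart in which $z$ is the origin, and a small closed ball $D=\{\|w\|\leq r\}$ in this chart. By (b) and the Cauchy estimates, for some $n$ the map $e\coloneqq\id-\alpha_n\circ\sigma_n$ satisfies $\|e\|<r$ and $\|de\|\leq1/2$ on $D$. Hence $e$ is a contraction of $D$. At its fixed point, $\alpha_n\circ\sigma_n$ takes the value $z$ and has invertible differential. By the inverse function theorem there are a neighborhood $U$ of $z$ and a holomorphic map $s\colon U\to X$ with
\begin{equation}\label{section}
\alpha_n\circ s=\id_U.
\end{equation}
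In particular the sets $\alpha_n(X)$ cover $Z$, so $(Z,\ell,T)$ is a semi-model.

Let $(\Lambda,g,\Phi)$ be a quasi-model with Kobayashi hyperbolic base, and set $g_n\coloneqq\varphi^{-n}\circ g$. A morphism $\eta$ has to satisfy
\begin{equation}\label{eta}
\eta(\alpha_n(x))=g_n(x),\quad\forall\,x\in X,\ n\geq0,
\end{equation}
so there is at most one. To see that \eqref{eta} defines a map, suppose that $\alpha_n(x)=\alpha_m(y)$. Since $\alpha_{n+1}\circ f=\alpha_n$ and $g_{n+1}\circ f=g_n$, we may assume that $m=n$. Then $\ell(x)=\ell(y)$, and by (a),
$$k_\Lambda(g_n(x),g_n(y))=k_\Lambda\big(g_{n+i}(f^i(x)),g_{n+i}(f^i(y))\big)\leq k_X(f^i(x),f^i(y))\xrightarrow{i\to\infty}0.$$
Thus $g_n(x)=g_n(y)$, and $\eta\colon Z\to\Lambda$ is well defined. It is holomorphic, because \eqref{section} gives $\eta|_U=g_n\circ s$. Finally $\eta\circ\ell=g$, and for all $n$ and $j$,
$$\eta\circ\tau_j\circ\alpha_n=\eta\circ\alpha_n\circ f_j=g_n\circ f_j=\varphi_j\circ g_n=\varphi_j\circ\eta\circ\alpha_n,$$
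so that $\eta\circ\tau_j=\varphi_j\circ\eta$.
\end{proof}

\section{Application to the unit ball}\label{ball}

We need three basic facts about $\B^q$. First, $k_{\B^q}(0,z)=\log\frac{1+\|z\|}{1-\|z\|}$. Second, for each $a\in\B^q$ there is an involutive automorphism $\chi_a$ exchanging $0$ and $a$, such that $\chi_a(z)$ is always a linear combination of $a$ and $z$ (see the formula in \cite[Section 2.2]{Ru}). Third, by Montel's theorem and the maximum principle, holomorphic maps $u_n\colon\B^q\to\B^q$ with $\sup_n\|u_n(0)\|<1$ have a subsequence converging to a holomorphic self-map of $\B^q$.

\begin{lemma}\label{schwarz}
Let $E\subset\B^q$, and let $V$ be its complex linear span. Let $u\colon\B^q\to\B^q$ be holomorphic, with $u(0)=0$ and $\|u(z)\|=\|z\|$ for all $z\in E$. Then $A\coloneqq d_0u$ is isometric on $V$, and $u=A$ on $V\cap\B^q$.
\end{lemma}

\begin{proof}
For a unit vector $v$, the map $\psi_v(\zeta)\coloneqq u(\zeta v)/\zeta$ is holomorphic on $\D$, with $\psi_v(0)=Av$. The Schwarz lemma, applied to $\zeta\mapsto\langle u(\zeta v),w\rangle$ for all unit vectors $w$, gives $\|\psi_v\|\leq1$. If $\|\psi_v(\zeta_0)\|=1$ for some $\zeta_0\in\D$, then $\langle\psi_v,\psi_v(\zeta_0)\rangle\equiv1$ by the maximum principle, and so $\psi_v$ is constant.

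It follows that $\|A\|\leq1$ and, taking $v=z/\|z\|$ and $\zeta_0=\|z\|$, that $\|Az\|=\|z\|$ for all $z\in E\setminus\{0\}$. As $I-A^*A$ is positive semidefinite, the set $\{z:\|Az\|=\|z\|\}$ is its kernel, and therefore contains $V$. So for every unit vector $v\in V$ we have $\|\psi_v(0)\|=1$, whence $\psi_v\equiv Av$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\sl Step 1: the limit maps.} Let $\gamma_n$ be an automorphism of $\B^q$ with $\gamma_n(f^n(0))=0$, and set
$$\ell_n\coloneqq\gamma_n\circ f^n,\qquad t_{j,n}\coloneqq\gamma_n\circ f_j\circ\gamma_n^{-1}.$$
The maps $t_{1,n},\dots,t_{k,n}$ commute, and $t_{j,n}\circ\ell_n=\ell_n\circ f_j$. Since $\ell_n(0)=0$, we have $\|t_{j,n}(0)\|=\|\ell_n(f_j(0))\|\leq\|f_j(0)\|$. Hence, along a subsequence, $\ell_n\to\ell$ and $t_{j,n}\to t_j$ for all $j$, where $\ell$ and $t_j$ are holomorphic self-maps of $\B^q$. The maps $t_j$ commute, $\ell(0)=0$, and
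\begin{equation}\label{intertwine}
t_j\circ\ell=\ell\circ f_j.
\end{equation}
The sequence $k_{\B^q}(\ell_n(x),\ell_n(y))=k_{\B^q}(f^n(x),f^n(y))$ is non-increasing. Therefore, the limit being over all integers $n$,
\begin{equation}\label{distance}
k_{\B^q}(\ell(x),\ell(y))=\lim_{n\to\infty}k_{\B^q}(f^n(x),f^n(y)),\quad\forall\,x,y\in\B^q.
\end{equation}
Let $E\coloneqq\ell(\B^q)$, let $V$ be its span, and let $Z\coloneqq V\cap\B^q$. An orthonormal basis of $V$ identifies $Z$ with $\B^d$, where $d\coloneqq\dim V$.

\smallskip
{\sl Step 2: each $t_j$ restricts to an automorphism of $Z$.} The right-hand side of \eqref{distance} does not change if $x,y$ are replaced by $f(x),f(y)$. By \eqref{intertwine}, this says that $t_1\circ\dots\circ t_k$ preserves the distance between any two points of $E$. No factor increases distances, and any factor can be applied first. Hence each $t_j$ preserves distances on $E$.

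By \eqref{intertwine} we have $t_j(E)\subset E$. In particular $a\coloneqq t_j(0)$ lies in $E$, so $\chi_a$ restricts to an automorphism of $Z$. The map $u\coloneqq\chi_a\circ t_j$ fixes $0\in E$ and preserves distances on $E$, so $\|u(z)\|=\|z\|$ for $z\in E$. By Lemma \ref{schwarz}, $u$ agrees on $Z$ with a linear isometry $A\colon V\to\C^q$. Since $A(E)\subset\chi_a(E)\subset V$ and $E$ spans $V$, the map $A$ is a unitary transformation of $V$. Thus
$$\tau_j\coloneqq t_j|_Z=\chi_a\circ A|_Z$$
is an automorphism of $Z$, and (1) is proved.

\smallskip
{\sl Step 3: the universal property.} The maps $\rho_n\coloneqq\tau^{-n}\circ\ell\circ\gamma_n^{-1}\colon\B^q\to Z$ satisfy
$$\rho_n\circ\ell_n=\tau^{-n}\circ\ell\circ f^n=\ell.$$
In particular $\rho_n(0)=0$. Refining the subsequence of Step 1, we get $\rho_n\to\rho$ with $\rho\circ\ell=\ell$, that is, $\rho$ fixes every point of $E$. By Lemma \ref{schwarz} the map $\rho$ is linear on $Z$, and so $\rho|_Z=\id_Z$. This is condition (b) of Lemma \ref{criterion}, with $\sigma_n\coloneqq\gamma_n^{-1}|_Z$. Condition (a) follows from \eqref{distance}. Hence $(Z,\ell,T)$ is a canonical semi-model, and (2) is proved.
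\end{proof}

\begin{remark}
Conditions (a) and (b) involve only the compositions $f$ and $\tau$. So Lemma \ref{criterion} shows at the same time that $(Z,\ell,\tau)$ is a canonical semi-model for the single map $f$.
\end{remark}

The statement about hyperbolic maps which accompanies Theorem \ref{main} in \cite{AB2} can be read off from \eqref{distance}, much as in that paper. The {\sl divergence rate} of a holomorphic self-map $u$ of a ball is
$$c(u)\coloneqq\lim_{m\to\infty}\frac{k_{\B^q}(x,u^m(x))}{m}=\inf_{m\geq1}\frac{k_{\B^q}(x,u^m(x))}{m}.$$
The equality holds by subadditivity, and the value does not depend on $x$. If $u$ has a fixed point, then $c(u)=0$. Otherwise $c(u)=-\log\lambda$, where $\lambda\in(0,1]$ is the dilation of $u$ at its Denjoy--Wolff point \cite[Proposition 5.8]{AB}, and $u$ is called {\sl hyperbolic} when $\lambda<1$.

\begin{corollary}
For all $j$ we have $c(\tau_j)=c(f_j)$. Consequently, if $f_j$ is hyperbolic, then $d\geq1$ and $\tau_j$ is hyperbolic with the same dilation.
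\end{corollary}

\begin{proof}
The inclusion and the orthogonal projection show that $k_Z=k_{\B^q}$ on $Z$. By \eqref{intertwine} and \eqref{distance},
$$k_Z(0,\tau_j^m(0))=\lim_{n\to\infty}k_{\B^q}\big(f^n(0),f_j^m(f^n(0))\big).$$
Every term on the right lies between $m\,c(f_j)$ and $k_{\B^q}(0,f_j^m(0))$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Application to cocompact manifolds}\label{cocompact}

This section is not needed for Theorem \ref{main}. Let $X$ be Kobayashi hyperbolic and {\sl cocompact}, that is, $X={\rm aut}(X)\cdot K$ for a compact set $K$. Linear spans are no longer available, and we use in their place the retraction of \cite[Section 2]{A}. The automorphisms are still given by the limits in \eqref{recipe}, so direct limits can again be avoided.

We use the following standard facts. The manifold $X$ is complete hyperbolic \cite[Lemma 2.1]{FS}, hence taut. So a sequence $(u_n)$ of holomorphic self-maps has a convergent subsequence as soon as $(x_n)$ and $(u_n(x_n))$ are relatively compact for some points $x_n$. On a taut manifold the Kobayashi metric $\kappa_X$ is continuous (see \cite[Chapter 2.3]{Ab}). The image $Z$ of a holomorphic retraction of $X$ is a closed complex submanifold \cite[Lemma 2.1.28]{Ab}, and $k_Z,\kappa_Z$ are the restrictions of $k_X,\kappa_X$.

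\begin{theorem}[Arosio--Bracci]
Commuting holomorphic self-maps $f_1,\dots,f_k$ of a cocompact Kobayashi hyperbolic manifold $X$ have a canonical semi-model $(Z,\ell,T)$ whose base is a holomorphic retract of $X$. Moreover, if $F^M\coloneqq f_1^{m_1}\circ\dots\circ f_k^{m_k}$, then as $\min_jm_j\to\infty$,
\begin{equation}\label{metrics}
(F^M)^*k_X\to\ell^*k_Z,\qquad(F^M)^*\kappa_X\to\ell^*\kappa_Z.
\end{equation}
\end{theorem}

\begin{proof}
Fix $x_0\in X$ and automorphisms $\gamma_n$ with $p_n\coloneqq\gamma_n(f^n(x_0))\in K$. The map $\gamma_n\circ f^{n-m}$ sends $f^m(x_0)$ to $p_n$. So along a diagonal subsequence the limits
$$\alpha_m\coloneqq\lim_n\gamma_n\circ f^{n-m},\quad m\geq0,$$
exist, and $\alpha_{m+1}\circ f=\alpha_m$. Along a further subsequence the limits
$$t_j\coloneqq\lim_n\gamma_n\circ f_j\circ\gamma_n^{-1}\quad(1\leq j\leq k),\qquad r_i\coloneqq\lim_n\alpha_{n+i}\circ\gamma_n^{-1}\quad(i=0,1)$$
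exist too. Indeed, these maps send $p_n$ respectively to $\gamma_n(f^n(f_j(x_0)))$, which tends to $\alpha_0(f_j(x_0))$, and to $\alpha_i(x_0)$. The maps $t_j$ commute. Composing with $\gamma_n\circ f^{n-m}$ and passing to the limit, we find
\begin{equation}\label{shift}
t_j\circ\alpha_m=\alpha_m\circ f_j,\qquad r_i\circ\alpha_m=\alpha_{m+i}.
\end{equation}

Let $Z$ be the closure of $\bigcup_m\alpha_m(X)$. The map $r_0$ takes values in $Z$, and fixes $Z$ pointwise by \eqref{shift}, so it is a retraction onto $Z$. By \eqref{shift} the maps $t_j$ and $r_1$ send $Z$ into itself, and with $\tau_j\coloneqq t_j|_Z$ we have
$$\tau\circ r_1\circ\alpha_m=r_1\circ\tau\circ\alpha_m=\alpha_{m+1}\circ f=\alpha_m.$$
Hence $\tau$ is an automorphism of $Z$, and so are its commuting factors $\tau_j$. Setting $\ell\coloneqq\alpha_0$, we obtain a quasi-model $(Z,\ell,T)$.

The pullbacks in \eqref{metrics} are non-increasing in each $m_j$, so their limits may be computed along $M=(n,\dots,n)$, with $n$ in our subsequence. Since $\gamma_n$ is an isometry and $\gamma_n\circ f^n\to\ell$, this gives \eqref{metrics}, and hence condition (a) of Lemma \ref{criterion}. Finally $\tau^n\circ\alpha_n=\alpha_n\circ f^n=\ell$, so along the subsequence
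$$\tau^{-n}\circ\ell\circ\gamma_n^{-1}|_Z=\alpha_n\circ\gamma_n^{-1}|_Z\to r_0|_Z=\id_Z,$$
which is condition (b).
\end{proof}

\end{document}
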